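\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\TeV}{{\rm\,TeV}}
\newcommand{\GeV}{{\rm\,GeV}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{\tilde{\alpha}}
\newcommand{\Yt}{\tilde{Y}_t}
\newcommand{\Mh}{\hat{M}}
\newcommand{\mE}{m_{\tilde{e}_R}}
\newcommand{\mL}{m_{\tilde{l}_L}}
\newcommand{\mQ}{m_{\tilde{Q}_3}}
\newcommand{\mU}{m_{\tilde{t}_R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Naturalness constraints on gauge mediation\\[4pt]
with an arbitrary hidden sector}
\vskip 40pt
{\bf Abstract}
\end{center}

\begin{quotation}
We derive naturalness limits that hold for every hidden sector of
general gauge mediation. With one-loop running, the sensitivity of
$M_Z^2$ to the strong coupling is a sum of non-negative terms in the
superpartner masses, which no focus point can cancel. If the
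fine-tuning $\Delta$ counts the gauge couplings among the parameters,
the right-handed selectron is lighter than about $2M_Z\sqrt{\Delta}$
for messenger scales of $10^5$--$10^{15}\GeV$. Our limits on its mass
are within about 4\% of the best possible ones. The squark and gaugino
masses are bounded as well.
\end{quotation}

\clearpage

Can a suitable hidden sector make heavy superpartners natural in gauge
mediation? This Letter answers the question for all hidden sectors at
once. In the simplest messenger models, Bhattacharyya and Romanino
\cite{BR} and Ciafaloni and Strumia \cite{CS} found that a natural
$M_Z$ needs a very light right-handed selectron. For messengers at
$10^8\GeV$, ref.~\cite{BR} quotes $\mE<80\;(230)\GeV$ for a
fine-tuning $\Delta=10\;(100)$. The measured Higgs mass has since
pushed the tuning of these models beyond $10^3$ \cite{CMRR}. Such
limits, however, rely on a particular ratio of the colored to the
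electroweak soft masses. Other ratios give a focus point, at which the
Higgs soft mass is small however heavy the superpartners are
\cite{Ag,KNT,BB}, and a scan of messenger sectors has produced
$\Delta\simeq 90$ with stops of several TeV
\cite{CLMR}\footnote{Limits for a general spectrum have been obtained
by treating the soft terms as independent parameters \cite{gen}. They
do not apply once the hidden sector correlates these terms.}. To our
knowledge, no limit has been shown to survive arbitrary correlations.
We show that the sensitivity of $M_Z$ to the gauge couplings provides
one. It bounds the whole spectrum, and for the selectron it can be
computed almost optimally.

General gauge mediation \cite{GGM} comprises the models in which the
hidden sector decouples from the Minimal Supersymmetric Standard Model
when the gauge couplings vanish. With messenger parity, the gaugino and
scalar masses at the messenger scale $M$ are
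\begin{equation}
\Mh_i=\al_i(M)\,\Lambda_{G,i},\qquad
\tilde{m}^2(M)=2\sum_{i=1}^3C_i\,\al_i^2(M)\,\Lambda_{S,i}^2 ,
\label{bc}
\end{equation}
and the $A$-terms vanish. Here $\al_i=\alpha_i/4\pi$, with hypercharge
in unified normalization, and the $C_i$ are the quadratic Casimirs. The
three complex numbers $\Lambda_{G,i}$ and the three real numbers
$\Lambda_{S,i}^2$ belong to the hidden sector and do not depend on the
visible couplings. We allow them any phases, signs and correlations, so
the scalars may even be tachyonic at $M$. The models of ref.~\cite{BR}
are those in which they do not depend on $i$. The physics that generates
$\mu$ may also shift the Higgs soft masses. We allow for a common shift
$\Box^2\geq0$, independent of the gauge couplings, which is the sign
that helps to produce a focus point.

As in ref.~\cite{BR}, we use one-loop renormalization group (RG)
equations down to a scale $Q_0$ near the stop masses, and the tree-level
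Higgs potential at that scale. We take $\tan\beta$ moderately large, so
that $1/\tan^2\beta$ and all Yukawa couplings except
$\Yt=y_t^2/16\pi^2$ can be dropped. Electroweak breaking then requires
\begin{equation}
\Phi\equiv-2m_{H_u}^2=M_Z^2+2|\mu|^2>0 .
\label{ew}
\end{equation}
Soft masses without an argument are taken at $Q_0$. Our only assumption
about them is that the squared sfermion masses are non-negative there.

We now specify the fine-tuning criterion. We use the logarithmic
derivative of ref.~\cite{BG}, applied to the parameters that every model
of this class possesses:
\begin{equation}
\Delta=\max_p\left|\frac{\partial\ln M_Z^2}{\partial\ln p}\right| ,
\qquad p\in\{\,|\mu|^2,\ \al_1(M),\ \al_2(M),\ \al_3(M),\ \Yt(M)\,\}.
\label{delta}
\end{equation}
The hidden sector, $M$ and $Q_0$ are held fixed. Adding hidden-sector
parameters to the list can only increase $\Delta$. The first entry gives
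$\Delta_\mu=2|\mu|^2/M_Z^2$, the measure of ref.~\cite{BR}. By itself it
bounds no soft mass in the general case, since $\Phi$ can be small for an
arbitrarily heavy spectrum. Our limits will come from
\begin{equation}
\delta_i\equiv D_i\Phi,\qquad
D_i\equiv\frac{\partial}{\partial\ln\al_i(M)},\qquad
|\delta_i|\leq\Delta\,M_Z^2 .
\label{deltai}
\end{equation}

That a focus point is sensitive to dimensionless couplings is well known
\cite{FMM,RS}, and a measure of this type has been used in numerical
studies of particular messenger models \cite{ES}. Whether measured
couplings should be counted is disputed. Some authors omit them
\cite{FMM,CMRR}, and others weight them by their experimental error
\cite{CS,RS}. Our limits refer to eq.~(\ref{delta}). The sum rule behind
them is a statement about $\partial M_Z^2/\partial\alpha_3$ and does not
depend on this choice.

The mechanism is easy to see qualitatively. A focus point balances the
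negative stop contribution to $m_{H_u}^2$ against a positive electroweak
one. Only the former depends on $\alpha_3$, roughly as $\alpha_3^2$, so
the cancellation does not extend to $\delta_3$. One could try to remove
$\delta_3$ as well, by combining tachyonic stops at $M$ with a heavy
gluino, or by choosing the gaugino phases. To exclude this we need the
full RG solution.

Let $t=2\ln(M/Q)$ run from $0$ to $T=2\ln(M/Q_0)$, and let a prime
denote $d/dt$. With $b_i=(33/5,1,-3)$ and $c_i=(13/15,3,16/3)$, define
\begin{equation}
r_i=\frac{\al_i(t)}{\al_i(0)}=\frac{1}{1+b_i\al_i(0)t},\qquad
e_i=c_i\al_i(t)\,t,\qquad f_i=e_i(1+r_i),
\label{ref}
\end{equation}
and $e=e_1+e_2+e_3$. These functions satisfy $r_i=1-b_ie_i/c_i$,
$te_i'=e_ir_i$ and $tf_i'=2e_ir_i^2$. Thus $e_i$ and $f_i$ increase from
zero, and $d_i(t)\equiv f_i(T)-f_i(t)\geq0$. The gaugino masses are
$r_i\Mh_i$. Without the top Yukawa coupling, the trilinear term of the
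stops would be $A(t)$ and the scalar masses would be
$\sum_i(2C_i/c_i)X_i(t)$, where
\begin{equation}
A=\sum_ie_i\Mh_i,\qquad
X_i=c_i\al_i^2(0)\Lambda_{S,i}^2+f_i|\Mh_i|^2 .
\label{AX}
\end{equation}
The top Yukawa coupling changes these to $A_t=A-\bar{A}$ and
\begin{equation}
\begin{aligned}
\mE^2&=\tfrac{18}{13}X_1, &
\mQ^2&=\tfrac12X_3+\tfrac12X_2+\tfrac1{26}X_1-\tfrac16W,\\
\mL^2&=\tfrac12X_2+\tfrac9{26}X_1,\qquad &
\mU^2&=\tfrac12X_3+\tfrac8{13}X_1-\tfrac13W,\\
&&m_{H_u}^2&=\mL^2+\Box^2-\tfrac12W .
\end{aligned}
\label{masses}
\end{equation}
The functions $\bar{A}$ and $W$ vanish at $t=0$. With
$\Sigma=X_1+X_2+X_3+\Box^2$, the remaining RG equations are
\begin{equation}
\Yt'=\Yt\Big(\frac{e}{t}-6\Yt\Big),\quad
\bar{A}'=6\Yt(A-\bar{A}),\quad
W'=6\Yt\big(\Sigma-W+|A-\bar{A}|^2\big).
\label{rge}
\end{equation}

Their solution is known \cite{ILM,CS}, and we recast it as an average.
Put $E=\prod_ir_i^{-c_i/b_i}$, so that $tE'=eE$, and
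$Z=1+6\Yt(0)\int_0^tE\,dt$. Then $6\Yt=Z'/Z$, and the last two equations
become $(Z\bar{A})'=Z'A$ and
$[Z(W+|\bar{A}|^2)]'=Z'(\Sigma+|A|^2)$. We introduce
\begin{equation}
\rho=1-\frac{1}{Z(T)},\qquad
\av{u}=\frac{\int_0^TE\,u\,dt}{\int_0^TE\,dt},\qquad
(u,v)=\av{u^*v}-\rho\av{u}^*\av{v}.
\label{average}
\end{equation}
Since $0<\rho<1$, $(u,v)$ is a scalar product, and we write
$\|u\|^2=(u,u)$. From now on $\bar{A}$ and $W$ denote the values at $T$,
\begin{equation}
\bar{A}=\rho\av{A},\qquad W=\rho\big(\av{\Sigma}+\|A\|^2\big).
\label{W}
\end{equation}
Two consequences will be used repeatedly. Eqs.~(\ref{ew}) and
(\ref{masses}) give
\begin{equation}
W=\Phi+2\mL^2+2\Box^2>0 .
\label{Wpos}
\end{equation}
Moreover, $\av{\Sigma}=\Sigma(T)-G$ with
$G=\sum_i\av{d_i}|\Mh_i|^2\geq0$, so that
\begin{equation}
S\equiv\mQ^2+\mU^2+m_{H_u}^2=\Sigma(T)-W
=\frac{1-\rho}{\rho}\,W+G-\|A\|^2 .
\label{S}
\end{equation}

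Next we compute the sensitivities. The functions in eq.~(\ref{ref})
depend only on the product $\al_i(0)t$, so $D_i$ acts on them as
$t\,d/dt$. Together with eq.~(\ref{bc}), this gives
\begin{equation}
D_iA=f_i\Mh_i,\qquad D_iX_i=2X_i+tX_i',\qquad D_iE=e_iE .
\label{Dact}
\end{equation}
As $\rho\av{u}=\int_0^TZ'u\,dt/Z(T)$, we have
$D_i(\rho\av{u})=\rho\av{D_iu+e_iu}-\rho^2\av{e_i}\av{u}$. Applying this
to $W=\rho\av{\Sigma+|A|^2}-|\rho\av{A}|^2$, we find
\begin{equation}
\frac{D_iW}{\rho}=\av{D_iX_i}+\av{e_i(\Sigma-W)}
+\av{e_i|A-\bar{A}|^2}+2\,{\rm Re}\big[(A,f_i)\Mh_i\big].
\label{DW}
\end{equation}

Consider first the strong coupling, for which $\delta_3=D_3W$. The
function $tEd_3$ vanishes at both ends of the interval, and integrating
its derivative gives $\av{tf_3'}=\av{(1+e)d_3}$. The first two terms of
eq.~(\ref{DW}) are therefore
\begin{equation}
\begin{aligned}
\av{D_3X_3}&=2X_3(T)-\av{(1-e)d_3}|\Mh_3|^2,\\
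\av{e_3(\Sigma-W)}&=\av{e_3}S-\sum_i\av{e_3d_i}|\Mh_i|^2 .
\end{aligned}
\label{twoterms}
\end{equation}
From eqs.~(\ref{masses}), (\ref{Wpos}) and (\ref{S}),
\begin{equation}
\begin{aligned}
2X_3(T)&=2\Sigma(T)-2(W-\Phi-\Box^2)-\tfrac49\mE^2,\\
2\Sigma(T)&=S+W+W/\rho+G-\|A\|^2 .
\end{aligned}
\end{equation}
Collecting the terms yields
\begin{equation}
\delta_3=\rho(1+\av{e_3})S+(1-\rho)W+2\rho(\Phi+\Box^2)
-\tfrac49\rho\,\mE^2+\rho R,
\label{first}
\end{equation}
where $R$ contains no soft terms other than the gaugino masses:
\begin{align}
R={}&\sum_{i=1,2}\av{(1-e_3)d_i}|\Mh_i|^2
+\av{(e_1+e_2)d_3}|\Mh_3|^2+\av{e_3|A-\bar{A}|^2}\nonumber\\
&+2\,{\rm Re}\big[(A,f_3)\Mh_3\big]-\|A\|^2 .
\label{R}
\end{align}
The negative selectron term in eq.~(\ref{first}) can be eliminated,
because eq.~(\ref{masses}) implies\footnote{For $\Box^2=0$ this is
equivalent to one of the low-energy relations of ref.~\cite{KRS}.}
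\begin{equation}
\mE^2=\tfrac32(S-\Box^2)+W-3\mQ^2 .
\label{mE}
\end{equation}
With $h=\frac13+\av{e_3}$ and $k=1-\frac{13}{9}\rho$, we arrive at the
sum rule
\begin{equation}
\delta_3=\rho h\,S+k\,W
+\rho\Big(\tfrac43\mQ^2+2\Phi+\tfrac83\Box^2+R\Big).
\label{sumrule}
\end{equation}

We now show that every term in eq.~(\ref{sumrule}) is non-negative,
provided that
\begin{equation}
\rho<\frac{9}{13},\qquad
\theta\equiv\sum_{i=1}^3\frac{\|e_i\|^2}{\av{d_i}}<1,\qquad
\sigma\equiv\frac{\|f_3\|^2}{N}\sum_{i=1,2}
\frac{\|e_i\|^2}{\av{(1-e_3)d_i}}\leq1,
\label{cond}
\end{equation}
with both averages $\av{(1-e_3)d_i}$ positive. Here
$N=\|e_3\|^2+2(e_3,r_3e_3)$, which is positive because $e_3$ and $r_3e_3$
are both non-negative and increasing. These conditions involve only $M$
and the measured couplings. They do not involve the hidden sector, and we
shall check them below.

The first condition gives $k>0$. For $S$, the Cauchy--Schwarz inequality
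gives $\|A\|^2\leq(\sum_i\|e_i\||\Mh_i|)^2\leq\theta G$, and
eq.~(\ref{S}) then implies
\begin{equation}
S\geq\frac{1-\rho}{\rho}\,W+(1-\theta)G>0 .
\label{Spos}
\end{equation}
For $R$, write $A=A_w+e_3\Mh_3$, where $A_w=e_1\Mh_1+e_2\Mh_2$. Since
$f_3=e_3+r_3e_3$, we have $N=\|f_3\|^2-\|r_3e_3\|^2$, and the second line
of eq.~(\ref{R}) equals
\begin{equation}
N|\Mh_3|^2+2\,{\rm Re}\big[(A_w,r_3e_3)\Mh_3\big]-\|A_w\|^2
\ \geq\ -\frac{\|f_3\|^2}{N}\,\|A_w\|^2 .
\end{equation}
In the last step we minimized over the complex number $\Mh_3$ and used
$|(A_w,r_3e_3)|\leq\|A_w\|\,\|r_3e_3\|$. Applying the Cauchy--Schwarz
inequality to $A_w$, as we did to $A$, shows that the right hand side is
at least $-\sigma$ times the first term of eq.~(\ref{R}). The second and
third terms are non-negative. Hence $R\geq0$ for all gaugino masses and
phases.

It follows that $\Delta M_Z^2$ bounds each term of eq.~(\ref{sumrule})
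separately\footnote{We have held $\mu(Q_0)$ fixed. Since
$|\mu(Q_0)/\mu(M)|^2=Z^{-1/2}r_2^{-3}r_1^{-1/11}$ at $t=T$, fixing
$\mu(M)$ instead adds $\rho\av{e_3}|\mu|^2$ to $\delta_3$ and
$[\frac{18}{13}e_1(T)-\rho\av{e_1}]|\mu|^2$ to $-\delta_1$. Both are
positive, so all our limits remain valid.}. The bound on $W$ limits
$\mu$ and the left-handed sleptons through eq.~(\ref{Wpos}). The bound on
$S$ limits all three gaugino masses through eq.~(\ref{Spos}). The other
sfermion masses then follow from eqs.~(\ref{masses}) and (\ref{mE}), which
determine the $X_i(T)$. Thus the sensitivity to $\alpha_3$ alone confines
the entire spectrum to a bounded region.

For the stops, we insert $S=\mQ^2+\mU^2-\Phi/2$ and eq.~(\ref{Wpos}) in
the sum rule:
\begin{align}
\delta_3={}&\rho\big[(h+\tfrac43)\mQ^2+h\,\mU^2\big]+2k\,\mL^2
+\big(1+\tfrac59\rho-\tfrac12\rho h\big)\Phi\nonumber\\
&+2\big(1-\tfrac19\rho\big)\Box^2+\rho R .
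\label{stoprule}
\end{align}
The coefficient of $\Phi$ is positive, as $\rho h<1$ at all the scales
that we consider. Therefore\footnote{Eq.~(\ref{stoprule}) and $R\geq0$
also hold for $\Box^2<0$. If $\Box^2$ is then counted as an independent
parameter, so that $(2-\rho)|\Box^2|\leq\Delta M_Z^2$,
eq.~(\ref{stop}) holds with $2.5\,\Delta$ in place of $\Delta$.}
\begin{equation}
\Delta M_Z^2\geq\rho\big[(h+\tfrac43)\mQ^2+h\,\mU^2\big]
\geq C_t\,\mQ\mU,\qquad C_t=2\rho\sqrt{h(h+\tfrac43)} .
\label{stop}
\end{equation}

For the right-handed selectron there are two limits. The first combines
$\mE^2\leq\frac32S+W$, from eq.~(\ref{mE}), with
$\delta_3\geq\rho hS+kW$. The ratio of these two linear forms is
monotonic in $W/S$, which lies between $0$ and $\rho/(1-\rho)$ by
eq.~(\ref{Spos}). Its maximum is at an endpoint, so
\begin{equation}
\mE^2\leq K_3\,\delta_3,\qquad
K_3=\max\left\{\frac{3}{2\rho h},\
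\frac{3-\rho}{2\rho\,[(1-\rho)h+k]}\right\}.
\label{K3}
\end{equation}

The second limit, which is stronger for light messengers, uses the
hypercharge coupling. Let $\epsilon=e_1(T)$ and $r=r_1(T)$. From
eqs.~(\ref{masses}) and (\ref{Dact}),
\begin{equation}
\delta_1=D_1W-\tfrac9{13}D_1X_1(T),\qquad
\tfrac9{13}D_1X_1(T)=\mE^2+\tfrac{18}{13}\epsilon r^2|\Mh_1|^2 .
\end{equation}
We bound the four terms of eq.~(\ref{DW}) in turn. The first is at most
$D_1X_1(T)$, because $(D_1X_1)'=3r_1X_1'\geq0$. The second is at most
$\epsilon S$, because $\Sigma$ increases with $t$. The third is at most
$\epsilon\|A\|^2$, because
$\|A\|^2=\av{|A-\bar{A}|^2}+\rho(1-\rho)|\av{A}|^2$. For the fourth,
$0\leq f_1\leq2\epsilon$ gives
$\rho\|f_1\|^2\leq2\epsilon\rho\av{f_1}-\rho^2\av{f_1}^2\leq\epsilon^2$.
Altogether,
\begin{equation}
-\delta_1\geq k\,\mE^2+\tfrac{18}{13}k\epsilon r^2|\Mh_1|^2
-2\sqrt{\rho}\,\epsilon\|A\||\Mh_1|-\rho\epsilon\big(S+\|A\|^2\big).
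\end{equation}
The two terms with $|\Mh_1|$ sum to at least
$-13\rho\epsilon\|A\|^2/(18kr^2)$. We also have
$\|A\|^2\leq\theta S/(1-\theta)$ from eq.~(\ref{Spos}), and
$\rho S\leq\delta_3/h$ from the sum rule. Hence
\begin{equation}
k\,\mE^2\leq-\delta_1+\eta\,\delta_3,\qquad
\eta=\frac{\epsilon}{(1-\theta)h}
\left(1+\frac{13\,\theta}{18\,k\,r^2}\right).
\label{K1}
\end{equation}
Eqs.~(\ref{K3}) and (\ref{K1}) together give our main limit,
\begin{equation}
\mE^2\leq C_e\,\Delta\,M_Z^2,\qquad
C_e=\min\left\{\frac{1+\eta}{k},\ K_3\right\}.
\label{main}
\end{equation}
The physical squared mass is larger by the $D$-term
$M_Z^2\sin^2\theta_W$.

We turn to the numerical values. We take $Q_0=3\TeV$, as suggested by the
Higgs mass, with $\al_i(T)=(1.40,\,2.54,\,6.37)\times10^{-3}$ and
$\Yt(T)=4.05\times10^{-3}$, i.e.\ $y_t=0.80$. In terms of these inputs,
\begin{equation}
\frac{E(t)}{E(T)}=\prod_i\big[1-b_i\al_i(T)(T-t)\big]^{c_i/b_i},\qquad
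\rho=6\Yt(T)\int_0^T\frac{E(t)}{E(T)}\,dt .
\end{equation}
Every average is then an integral of a smooth elementary function. The
entries of Table~1 were evaluated by hand with three- or four-point
Gaussian quadrature. They can be checked against the identity
$\rho(1+\av{e})=6\Yt(T)\,T$, which follows from an integration by parts.
The conditions (\ref{cond}) hold at all six scales. They are tightest at
$M=10^{15}\GeV$, where
\begin{equation}
\theta=0.058+0.174+0.227,\qquad
\sigma=1.73\left(\frac{0.00122}{0.0114}+\frac{0.0427}{0.111}\right).
\end{equation}
At intermediate scales one may interpolate the smooth functions $\rho$,
$\av{e_i}$, $\theta$ and $\sigma$, or repeat the quadratures. We make no
claim above $10^{15}\GeV$.

\begin{table}[tbhp]
\begin{center}
\begin{tabular}{c|cccccc}
$M/\rm GeV$ & $10^5$ & $10^7$ & $10^9$ & $10^{11}$ & $10^{13}$ & $10^{15}$\\
\hline
$T$        & 7.01  & 16.22 & 25.43 & 34.64 & 43.85 & 53.06\\
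$\rho$     & 0.148 & 0.290 & 0.392 & 0.468 & 0.525 & 0.569\\
$\av{e_1}$ & 0.005 & 0.011 & 0.019 & 0.028 & 0.037 & 0.048\\
$\av{e_2}$ & 0.028 & 0.069 & 0.114 & 0.162 & 0.214 & 0.269\\
$\av{e_3}$ & 0.120 & 0.280 & 0.442 & 0.608 & 0.778 & 0.950\\
$\theta$   & 0.087 & 0.175 & 0.248 & 0.316 & 0.384 & 0.459\\
$\sigma$   & 0.03  & 0.09  & 0.18  & 0.31  & 0.52  & 0.85\\
$\eta$     & 0.02  & 0.05  & 0.09  & 0.16  & 0.33  & 0.76\\
\hline
$C_t$      & 0.27  & 0.63  & 1.00  & 1.37  & 1.73  & 2.09\\
$C_e$      & 1.30  & 1.81  & 2.52  & 3.40  & 3.06  & 2.92\\
attained   & 1.27  & 1.73  & 2.33  & 3.14  & 3.06  & 2.92
\end{tabular}
\caption{\em The constants in the stop limit (\ref{stop}) and the
selectron limit (\ref{main}). The last row is the value of
$\mE^2/(\Delta M_Z^2)$ reached by the example of eq.~(\ref{example}).}
\end{center}
\end{table}

The selectron limit leaves little room for improvement. Take massless
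gauginos and $\Box^2=0$, and choose the three $\Lambda_{S,i}^2$ so that
$\mQ^2=0$ and $\Phi\ll W$. Then $S=(1-\rho)W/\rho$, no sfermion is
tachyonic, and $\Delta_\mu$ is negligible. Eqs.~(\ref{W}), (\ref{DW}) and
(\ref{mE}) give
\begin{equation}
\begin{gathered}
\mE^2=\frac{3-\rho}{2\rho}\,W,\qquad
\frac{\partial\Phi}{\partial\ln\Yt(M)}=(1-\rho)W,\qquad
\delta_3=[(1-\rho)h+k]\,W,\\
\delta_2=(1-\rho)\big[\mE^2-(2-\av{e_2})W\big],\qquad
\delta_1=-k\,\mE^2+(1-\rho)\av{e_1}W .
\end{gathered}
\label{example}
\end{equation}
The largest sensitivity is $|\delta_1|$ in the first four columns of
Table~1 and $\delta_3$ in the last two. The resulting ratio is shown in
the last row. It saturates eq.~(\ref{main}) at the two highest scales and
comes within about 4\% in mass at the others. This spectrum is not
realistic. It shows that a substantially stronger limit would need
further input, such as collider bounds.

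Let us compare with the earlier limits. The numbers in Table~1 are weaker
than those of ref.~\cite{BR}, as they must cover all hidden sectors. For
the models of that reference, however, the sum rule gives a stronger
statement. They have $X_2\geq0$, i.e.\ $\mL^2\geq\mE^2/4$, so that
$4(1-\rho)\mL^2\geq\frac49\rho\,\mE^2$ when $k>0$. Using this in
eq.~(\ref{first}), with $\rho S\geq(1-\rho)W$ and $W\geq\Phi+2\mL^2$, we
obtain
\begin{equation}
\Delta\geq\frac{\delta_3}{M_Z^2}\geq
\big[2+(1-\rho)\av{e_3}\big](1+\Delta_\mu).
\label{twice}
\end{equation}
In any such model with $\Box^2=0$, $\mE^2$ is proportional to
$1+\Delta_\mu$ at fixed $Q_0$. Wherever eq.~(\ref{cond}) holds, including
$\alpha_3$ in the measure therefore lowers the upper limit on $\mE^2$ by
more than a factor of two.

The effect on focus point models is much larger. Benchmarks A and C of
ref.~\cite{CLMR} have $M=2\times10^{13}$ and $9.2\times10^{14}\GeV$, with
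stops at $(2.6,\,4.7)$ and $(2.2,\,4.3)\TeV$. Their tuning, computed
without the gauge couplings, is 87 and 98. Identifying the stop masses
with the soft ones, eq.~(\ref{stop}) gives $\Delta\gtrsim2500$ and $2300$,
and no rearrangement of the messengers that keeps these stop masses can
avoid it. More generally, the scan of ref.~\cite{KRS}, which imposes
$m_h=123\GeV$ and a vanishing $B$-term at $M$, finds right-handed stops
heavier than about $2.5$, $2$ and $1.5\TeV$ for $M=10^7$, $10^{11}$ and
$10^{15}\GeV$. The first inequality in eq.~(\ref{stop}) turns this into
$\Delta\gtrsim130$, $210$ and $200$ throughout that parameter
space\footnote{Including the radiative correction to the Higgs quartic
coupling essentially replaces $M_Z$ by $m_h$ in eq.~(\ref{ew})
\cite{CMRR}. This divides these values of $\Delta$ by about $1.9$.}.

To conclude, naturalness limits on gauge mediation do not depend on a
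minimal messenger sector. The sensitivity of $M_Z^2$ to $\alpha_3$ is a
sum of non-negative terms, eq.~(\ref{sumrule}), whatever the correlations
among the soft masses. With the measure (\ref{delta}), the right-handed
selectron mass is at most $104\GeV\times\sqrt{\Delta}$ for $M=10^5\GeV$
and about $170\GeV\times\sqrt{\Delta}$ near $M=10^{11}\GeV$, where the
limit is weakest. The stop masses obey $\mQ\mU\leq\Delta M_Z^2/C_t$. These
results hold for one-loop running and the tree-level potential, for a
single messenger scale, and without direct couplings of the messengers to
quarks and leptons. Within this framework, a focus point can remove the
tuning of $\mu$, but the weak scale remains sensitive to the gauge
couplings in proportion to the squared superpartner masses.

\end{document}
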